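\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\CLP}{CLP}

\title{A 1.55-Approximation for Nash Social Welfare\\ under Rado Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
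\maketitle

\begin{abstract}
We study the allocation of indivisible items so as to maximize the Nash social welfare (NSW), the weighted geometric mean of the agents' values. Garg, Husi\'c and V\'egh gave a $256\gamma^3$-approximation for Rado valuations, where $\gamma$ bounds the ratio between the weights. The best factor known since then is $3.56+\eps$, by an algorithm for general submodular valuations.

We give a deterministic polynomial-time $1.55$-approximation for Rado valuations and arbitrary weights. This is below the hardness threshold $\eu/(\eu-1)\approx1.582$ for submodular valuations. It also places the integrality gap of the configuration LP for Rado valuations between $\eu^{1/\eu}\approx1.445$ and $1.55$. The algorithm iteratively rounds a relaxation in which an agent's matroid polytope shrinks in proportion to her chance of receiving a single valuable item.
\end{abstract}

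\section{Introduction}

In the Nash social welfare problem, a set $\G$ of indivisible items is to be divided among a set $\A$ of $n$ agents. Agent $i$ has a valuation $v_i:2^\G\to\R_+$ and a weight $w_i>0$, normalized so that $\sum_i w_i=1$. We seek a partition $(S_i)_{i\in\A}$ of $\G$ that maximizes
\[
\prod_{i\in\A}v_i(S_i)^{w_i}.
\]
The problem is \emph{symmetric} if all weights are equal, and \emph{asymmetric} in general. This paper concerns \emph{Rado valuations}, where the value of a bundle is the optimum of an independent matching problem (Definition~\ref{def:rado}). They include additive valuations, assignment (OXS) valuations and weighted matroid rank functions, and they are submodular.

\paragraph{Computational complexity}
Garg, Husi\'c and V\'egh~\cite{GHV} obtained the first constant factor for Rado valuations: about $772$ in the symmetric case, and $256\gamma^3$ when the weights are proportional to numbers in $[1,\gamma-1]$. Later improvements came from algorithms for all monotone submodular valuations. For the symmetric problem, Li and Vondr\'ak~\cite{LV} achieved $380$, and Garg, Husi\'c, Li, V\'egh and Vondr\'ak~\cite{GHLVV} achieved $4+\eps$. Feng, Hu, Li and Zhang~\cite{FHLZ} gave a factor $233+\eps$ for arbitrary weights. Bei, Feng, Hu, Li and Zhang~\cite{BFHLZ} reduced this to $3.56+\eps$ with a randomized algorithm. To our knowledge, this is the best previous bound for Rado valuations, even in the symmetric case.

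There is a limit to this route, since the submodular problem is NP-hard to approximate within any factor below $\eu/(\eu-1)\approx1.582$~\cite{GKK}. For additive valuations, on the other hand, Feng and Li~\cite{FL} achieve $\eu^{1/\eu}+\eps\approx1.445$ with arbitrary weights.

\paragraph{Our contributions}
We show that Rado valuations can be approximated beyond the submodular threshold.

\begin{theorem}[Main]\label{thm:main}
There is a deterministic polynomial-time $1.55$-approximation algorithm for the Nash social welfare problem with Rado valuations and arbitrary weights.
\end{theorem}

The guarantee holds against the configuration LP of~\cite{FL}, recalled in Section~\ref{sec:rado}. Bei et al.~\cite{BFHLZ} proved that the integrality gap of this LP is at least $\eu^{1/\eu}$ for asymmetric additive instances. For asymmetric submodular instances, they showed that it lies between $2^{\ln2}\approx1.617$ and $3.45$. Their additive lower bound and our rounding give the following.

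\begin{corollary}\label{cor:gap}
The integrality gap of the configuration LP for the asymmetric NSW problem with Rado valuations lies in $[\eu^{1/\eu},1.55]$.
\end{corollary}

We do not determine the gap exactly, and we do not improve the known factors for additive valuations. Table~\ref{tab:results} lists the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Valuations}&\textbf{Symmetric}&\textbf{Asymmetric}\\ \hline\hline
Additive&$\eu^{1/\eu}-c$ \cite{Vis}&$\eu^{1/\eu}+\eps$ \cite{FL}\\ \hline
Rado, \cite{GHV}&$772$&$256\gamma^3$\\ \hline
Rado, Theorem~\ref{thm:main}&$1.55$&$1.55$\\ \hline
Submodular&$3.56+\eps$ \cite{BFHLZ}&$3.56+\eps$ \cite{BFHLZ}\\ \hline
\end{tabular}
\caption{Approximation factors for the NSW problem. Here $c>0$ is a small constant.}
\label{tab:results}
\end{table}

\subsection{Main ideas}

The additive algorithm of~\cite{FL} sorts each agent's items by value and preserves, up to rounding, the number of items in each prefix. This is the rounding of Shmoys and Tardos~\cite{ST}. For a Rado valuation, the prefix constraints conflict with the agent's matroid. We therefore first simplify the matroid by iterative rounding, keeping one linear equation per agent that records her truncated value.

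The obstacle is that a vertex solution may contain many tight circuits for one agent. For example, she may have many pairs of alternatives, one better and one worse, and must receive one from each pair. Suppose she also receives a very valuable item with probability $q$. The rounding could then give her all the worse alternatives exactly when she misses that item.

Our main idea is to offer a valuable item separately, as a \emph{solo}, and to shrink the matroid polytope by the factor $1-\sigma q$, with $\sigma$ slightly above $1/2$. The shrinking costs little, because a bundle dominated by one item can give up about half of the rest. The factor is linear in the variables and changes with them during the rounding. A counting argument then finds an agent of one of two kinds: she has no solo, or she has at most one circuit left, and it is a pair. In the second case the pair causes no loss. In the first case all her truncated values are small enough that the circuits can be handled directly.

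\subsection{Further related work}

The closest relaxation to ours is that of Feng, Hu and Li~\cite{FHL} for additive valuations. They bound the logarithm of an agent's value by a minimum of linear functions, indexed by a truncation level $h$ from a geometric grid. We take this idea from them, and add the solos and the shrinking polytope. Separating large from small items is also central in~\cite{FHLZ,BFHLZ}. The factor $\eu^{1/\eu}$ first appeared as an approximation guarantee in the work of Barman, Krishnamurthy and Vaish~\cite{BKV}.

Sparsity of vertex solutions for Rado valuations, proved by uncrossing, was already used in~\cite{GHV}. Our count is a fractional token argument in the style of Bansal, Khandekar and Nagarajan~\cite{BKN}; see~\cite{LRS} for iterative relaxation in general.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:overview} describes the algorithm in three phases and derives the main theorem from one lemma per phase. These lemmas are proved in Sections~\ref{sec:relax}--\ref{sec:cert}. Section~\ref{sec:bound} proves a numerical inequality needed in the last phase, and Section~\ref{sec:concl} lists open questions.

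\section{Preliminaries}\label{sec:prelim}

We write $x(A)=\sum_{e\in A}x_e$, and $\chi_S$ for the characteristic vector of $S$. For a matroid rank function $r$, let $r(A\mid F)=r(A\cup F)-r(F)$. Logarithms are natural. We fix the constants
\[
R=0.9,\quad \sigma=0.501,\quad \omega=1.16,\quad \delta=0.012,\quad \mu=0.088,\quad \Gamma=0.425,\quad \eps=10^{-4}.
\]
For a rational $z>0$, let $\lg z$ denote a rational number in $[\log z-\eps,\log z]$, computed in polynomial time.

We use three standard facts~\cite{GLS,Sch}.
\begin{itemize}
\item A submodular function can be minimized in polynomial time. Its minimizers are closed under union and intersection, and a maximal chain of minimizers can be found in polynomial time.
\item An optimal vertex of a rational polytope can be found in polynomial time from a separation oracle, given a polynomial bound on the encoding length of each inequality.
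\item A polytope defined by integer lower and upper bounds on $x(A)$, for the sets $A$ in the union of two laminar families, is integral.
\end{itemize}

\subsection{Rado valuations}\label{sec:rado}

\begin{definition}[\cite{GHV}]\label{def:rado}
A \emph{Rado valuation} $v_i$ is specified by a bipartite graph $(\G,V_i;E_i)$, costs $c_e\ge0$ on its edges, and a matroid $\M_i$ on $V_i$. The value $v_i(S)$ is the largest cost of a matching whose endpoints in $\G$ lie in $S$ and whose endpoints in $V_i$ are independent in $\M_i$.
\end{definition}

Costs and weights are rational, and the matroids are given by rank oracles. We delete edges of cost zero and edges incident to loops of $\M_i$. Let $\Nm_i$ be the matroid on $E_i$ in which a set is independent if its endpoints in $V_i$ are distinct and independent in $\M_i$. Its rank function is denoted by $r_i$. We assume that the optimum NSW is positive; this can be tested by bipartite matching, and otherwise every allocation is optimal.

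The \emph{configuration LP} has a variable $\xi_{iS}\ge0$ for each agent $i$ and each bundle $S$ with $v_i(S)>0$. Its value is
\[
\CLP=\max\Big\{\sum_{i,S}w_i\,\xi_{iS}\log v_i(S):\ \sum_S\xi_{iS}=1\ \ \forall i,\quad \sum_{i}\sum_{S\ni j}\xi_{iS}\le1\ \ \forall j\Big\}.
\]
Thus $\exp(\CLP)$ is at least the optimum NSW. The integrality gap is the supremum of the ratio of these two numbers. We use this LP only in the analysis.

\subsection{Prefix constraints}

Let $x$ be a fractional vector on a set of elements, listed in non-increasing order of numbers $a_e\in[0,\Lambda]$. The \emph{prefix constraints} on a vector $y$ are
\[
\lfloor x(A)\rfloor\le y(A)\le\lceil x(A)\rceil\qquad\text{for every prefix $A$ of the list.}
\]
Let $M(\tau)=x(\{e:a_e>\tau\})$. We call $\alpha=\int_0^\Lambda\lfloor M(\tau)\rfloor\,d\tau$ the \emph{floor} of the list. The following is a form of the Shmoys--Tardos bound.

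\begin{lemma}\label{lem:prefix}
If $\chi_S$ satisfies the prefix constraints, then $X=a(S)-\alpha$ lies in $[0,\Lambda]$. Moreover, for every concave piecewise linear function $\psi$ on $[0,\Lambda]$ with $\psi(0)=0$,
\[
\sum_{e\in S}\psi(a_e)\le\psi'(0)\,\alpha+\psi(X).
\]
\end{lemma}
\begin{proof}
The number $N(\tau)=|\{e\in S:a_e>\tau\}|$ equals $\lfloor M(\tau)\rfloor+1$ on some set $J\subseteq[0,\Lambda]$, and equals $\lfloor M(\tau)\rfloor$ elsewhere. Since $a(S)=\int N$, the measure of $J$ is $X$. As $\psi'$ is non-increasing,
\[
\sum_{e\in S}\psi(a_e)=\int_0^\Lambda N\psi'\le\psi'(0)\,\alpha+\int_J\psi'\le\psi'(0)\,\alpha+\psi(X).\qedhere
\]
\end{proof}

\section{Overview of the approach}\label{sec:overview}

Each edge of agent $i$ gives rise to two \emph{elements}, a \emph{regular} one and a \emph{solo}, both with the item and the cost of that edge. We identify the regular elements with $E_i$, denote the set of solos by $L_i$, and let $\Omega_i=E_i\cup L_i$. The sets $\Omega_i$ of different agents are disjoint. For a vector $x$ on $\bigcup_i\Omega_i$, let $x^i$ be its restriction to $\Omega_i$. The \emph{item constraints} say that $x\ge0$ and that the elements of each item have total $x$-value at most $1$.

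For $S\subseteq\Omega_i$, let $\val_i(S)$ be the largest cost of an $\Nm_i$-independent set of edges that all have a copy in $S$. If the elements of $S$ have distinct items, then agent $i$ values these items at $\val_i(S)$ or more.

For an independent set $F\subseteq E_i$, the \emph{shrinking polytope} is the set
\[
Q_i(F)=\big\{x\in\R_+^{\Omega_i}:\ x(A)\le\big(1-\sigma x(L_i)\big)\,r_i(A\mid F)\quad\forall A\subseteq E_i\setminus F\big\}.
\]
These inequalities are linear in $x$, and they can be separated by submodular minimization. We write $\rho_i=1-\sigma x(L_i)$.

The algorithm has three phases. Phase~I is run once, and Phases~II and~III alternate.

\subsection{Phase I: Solving the relaxation}

The first phase gives each agent a scale $h_i$ and each element a \emph{size} $s_e$. A solo $e\in L_i$ also has a \emph{bonus} $\gamma_e=\lg(c_e/h_i)+\mu$.

\begin{lemma}\label{lem:relax}
In polynomial time we can find rational scales $h_i>0$, sizes $s_e$, and a vector $x$ satisfying the item constraints, such that
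\begin{enumerate}[label=(\roman*)]
\item $s_e=1$ for $e\in L_i$, and $0\le s_e\le\min\{R,c_e/h_i\}$ for $e\in E_i$;
\item $x^i\in Q_i(\emptyset)$ and $\sum_{e\in\Omega_i}s_ex_e=1$ for every agent $i$;
\item $\sum_iw_i\big(\log h_i+\sum_{e\in L_i}\gamma_ex_e\big)\ge\CLP-\delta-5\eps$.
\end{enumerate}
\end{lemma}

The scales, sizes and bonuses stay fixed from now on. We call the equation in (ii) the \emph{size equation}. It implies $x(L_i)\le1$, and hence $\rho_i>0$.

\subsection{Phase II: Finding a ready agent}

Every agent is either \emph{active} or \emph{retired}. An active agent has an independent set $F_i\subseteq E_i$ of \emph{freed} elements. A retired agent has an affine function $\ell_i$ and a \emph{laminar polytope} $\Pol_i\subseteq[0,1]^{\Omega_i}$, that is, one defined by integer bounds on the sets of a laminar family. At the start, all agents are active with $F_i=\emptyset$. We consider the program
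\begin{equation}\tag{Round}\label{lp:round}
\begin{aligned}
\max\quad&\sum_{i\text{ active}}w_i\Big(\sum_{e\in L_i}\gamma_ex_e-\Gamma-\eps\Big)+\sum_{i\text{ retired}}w_i\,\ell_i(x^i)\\
\text{s.t.}\quad&x\text{ satisfies the item constraints},\\
&x^i\in Q_i(F_i)\ \text{ and }\ \textstyle\sum_{e\in\Omega_i}s_ex_e=1\qquad\forall i\text{ active},\\
&x^i\in\Pol_i\qquad\forall i\text{ retired}.
\end{aligned}
\end{equation}

\begin{definition}\label{def:ready}
An active agent $i$ is \emph{ready} at $x$ if $\supp(x^i)$ can be partitioned into a set $P$ and \emph{blocks} $C_1,\dots,C_k\subseteq E_i$, with $k\ge0$ and $|C_t|\ge2$, such that
\begin{enumerate}[label=(\alph*)]
\item $x(C_t)=\rho_i(|C_t|-1)$ for every $t$;
\item a set of regular elements of $\supp(x^i)$ is independent if it contains no entire block;
\item $\sum_{e\in P}(1-x_e)+(1-\rho_i)\sum_t(|C_t|-1)\le1$.
\end{enumerate}
\end{definition}

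\begin{lemma}\label{lem:ready}
Let $x$ be a vertex of \eqref{lp:round}, and suppose that some agent is active. In polynomial time we can find either an active agent $i$ and an element $e\in E_i\setminus F_i$ with $x_e=\rho_i$, or a ready agent together with her partition.
\end{lemma}

\subsection{Phase III: Retiring a ready agent}

A ready agent can exchange her constraints for a laminar polytope, on which an affine function bounds the logarithm of her value from below.

\begin{lemma}\label{lem:cert}
Let $x$ be feasible for \eqref{lp:round}, and let $i$ be ready at $x$ with a given partition. In polynomial time we can find a laminar polytope $\Pol_i$ containing $x^i$ and an affine function $\ell_i$ such that
\begin{enumerate}[label=(\roman*)]
\item $\ell_i(x^i)\ge\sum_{e\in L_i}\gamma_ex_e-\Gamma-\eps$;
\item $\ell_i(\chi_S)\le\log(\val_i(S)/h_i)$ for every integer point $\chi_S$ of $\Pol_i$.
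\end{enumerate}
The encoding length of $\Pol_i$ and $\ell_i$ is polynomial in the input size, independently of $x$.
\end{lemma}

The three lemmas give the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}]
By Lemma~\ref{lem:relax}, the initial program \eqref{lp:round} is feasible and has value at least
\begin{equation}\label{eq:start}
\CLP-\sum_iw_i\log h_i-\delta-\Gamma-6\eps.
\end{equation}
While there is an active agent, we compute an optimal vertex $x$ and apply Lemma~\ref{lem:ready}.

If it returns an element $e$ with $x_e=\rho_i$, we add $e$ to $F_i$. Since $x_e>0$, we have $r_i(\{e\}\mid F_i)=1$, so the new set is independent. For $A\subseteq E_i\setminus(F_i+e)$,
\[
x(A)=x(A+e)-\rho_i\le\rho_i\big(r_i(A+e\mid F_i)-1\big)=\rho_i\,r_i(A\mid F_i+e).
\]
So $x$ remains feasible. If the lemma returns a ready agent, we retire her using Lemma~\ref{lem:cert}. Again $x$ remains feasible, and its objective value does not decrease.

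After at most $n+\sum_i|E_i|$ iterations, all agents are retired. The feasible region is then defined by two laminar families, one from the items and one from the agents. An optimal vertex is therefore integral, say $x^i=\chi_{S_i}$, and its value is at least \eqref{eq:start}. We give agent $i$ the items of $S_i$ and allocate the remaining items arbitrarily. By Lemma~\ref{lem:cert}(ii), the logarithm of the NSW is at least
\[
\sum_iw_i\big(\log h_i+\ell_i(\chi_{S_i})\big)\ge\CLP-\delta-\Gamma-6\eps=\CLP-0.4376.
\]
Since $\log1.55>0.4382$, this proves the theorem and the upper bound in the corollary. The lower bound is that of~\cite{BFHLZ}, as additive valuations are Rado valuations.
\end{proof}

\section{Phase I: Solving the relaxation}\label{sec:relax}

Fix an agent $i$. For $h>0$ and $x\in\R_+^{\Omega_i}$, define
\begin{align*}
\size_h(x)&=x(L_i)+\sum_{e\in E_i}\min\{R,c_e/h\}\,x_e,\\
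f_h(x)&=\log h+\delta+\omega\big(\size_h(x)-1\big)+\sum_{e\in L_i}\big(\log(c_e/h)+\mu\big)x_e.
\end{align*}
Let $H_i$ be the geometric sequence with ratio $1+\eps$ that starts at $\frac12\min_{e\in E_i}c_e$ and ends at its first term that is at least $c(E_i)/R$. It has polynomially many terms. For $h\in H_i$, let $Q_{ih}=Q_i(\emptyset)$, with the extra constraint $\size_h(x)\ge1$ if $h$ is the first term and $\size_h(x)\le1$ if $h$ is the last term.

\subsection{Representing a bundle}

\begin{lemma}\label{lem:bundle}
Let $v_i(S)>0$ and $h\in H_i$. There is an $x\in Q_{ih}$ with $f_h(x)\ge\log v_i(S)$ that uses only items of $S$, each to an extent of at most $1$.
\end{lemma}
\begin{proof}
After scaling the costs, we may assume $h=1$. Take a matching that attains $v=v_i(S)$. Let $c_1\ge c_2\ge\cdots$ be its edge costs, with $c_2=0$ if there is only one edge, and let $T=\sum_{k\ge2}\min\{R,c_k\}$. We choose among three vectors.
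\begin{itemize}
\item[(A)] Put $1$ on the regular copy of every matching edge. Then $f_1=\delta+\omega(\min\{R,c_1\}+T-1)$.
\item[(B)] Put $1$ on the solo of the first edge and $1-\sigma=0.499$ on the regular copies of the other edges. Then $f_1=\log c_1+\delta+\mu+0.499\,\omega T\ge\log c_1+0.1+0.578\,T$.
\item[(C)] If there are at least two edges, put $1$ on the solo of the first edge and $0.99$ on the solo of the second. Then $f_1=\log c_1+0.1+0.99(\omega+\mu+\log c_2)$.
\end{itemize}
All three lie in $Q_i(\emptyset)$; for (C), note that $1.99\sigma<1$.

\medskip\noindent\emph{Case 1: $c_1\le R$.} We use (A). Here $f_1=\delta+\omega(v-1)$, and
\[
\log v-\omega(v-1)\le\omega-1-\log\omega<0.012=\delta.
\]

\noindent\emph{Case 2: $c_2\le R<c_1$.} Now $v=c_1+T$, and (A) has value $1.16\,T-0.104$. We use (A) if this is at least $\log v$. Otherwise $v>\eu^{1.16T-0.104}$, and we use (B). Let $u=\eu^{-0.578T}\in(0,1]$, so that $T=\log(1/u)/0.578$. Concavity of the logarithm gives $\log(1/u)\le0.81/u-1-\log0.81\le0.81/u-0.789$. Therefore
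\begin{align*}
\frac Tv+\eu^{-0.1-0.578T}
&\le\frac{\eu^{0.104}}{0.578}\,u^2\log\frac1u+\eu^{-0.1}u\\
&\le1.92\,(0.81u-0.789u^2)+0.905u\\
&=2.4602\,u-1.51488\,u^2\le\frac{2.4602^2}{4\cdot1.51488}<1.
\end{align*}
So $c_1/v=1-T/v\ge\eu^{-0.1-0.578T}$, and (B) has value at least $\log v$.

\medskip\noindent\emph{Case 3: $c_2>R$.} Every cost satisfies $c_k\le c_1\min\{R,c_k\}/R$, so $v\le c_1(1+T/R)$. If $T\ge1.8$, we use (B). The required inequality $\log(1+T/R)\le0.1+0.578\,T$ holds at $T=1.8$, and beyond that point the left side has slope less than $0.4$. If $T<1.8$, then $v\le3c_1$ and we use (C). Its value is at least $\log c_1+0.1+0.99(1.248+\log0.9)>\log c_1+1.2>\log(3c_1)$.

\medskip
It remains to check the two extra constraints. For the last term of $H_i$ we have $v\le R$, so we use (A), whose size is $v\le1$. For the first term, all costs are at least $2$. We are then in Case~3, or in Case~2 with $T=0$, where (A) is not used. Both (B) and (C) have size at least $1$.
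\end{proof}

\subsection{Choosing the scales}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Let $\tilde f_h$ be $f_h$ with $\lg$ in place of $\log$. On $Q_i(\emptyset)$ we have $x(L_i)\le1/\sigma<2$, so $f_h-3\eps\le\tilde f_h\le f_h$ there. We solve the following LP, with variables $\beta_i$, $u_{ij}$ and $x^{ih}$:
\[
\begin{aligned}
\max\quad&\sum_iw_i\beta_i\\
\text{s.t.}\quad&x^{ih}\in Q_{ih},\quad\beta_i\le\tilde f_h(x^{ih})&&\forall i\in\A,\ h\in H_i,\\
&x^{ih}(\{e\in\Omega_i:e\text{ has item }j\})\le u_{ij}&&\forall i\in\A,\ h\in H_i,\ j\in\G,\\
&\textstyle\sum_iu_{ij}\le1&&\forall j\in\G.
\end{aligned}
\]
Its optimum is at least $\CLP-3\eps$. Indeed, given an optimal solution $\xi$ of the configuration LP, set $u_{ij}=\sum_{S\ni j}\xi_{iS}$, and let $x^{ih}$ be the average of the vectors from Lemma~\ref{lem:bundle} with coefficients $\xi_{iS}$.

Consider an optimal solution and an agent $i$. By the extra constraints, $H_i$ has consecutive terms $h<h'$ with $\size_h(x^{ih})\ge1\ge\size_{h'}(x^{ih'})$. Choose $\theta\in[0,1]$ with
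\[
\theta\size_h(x^{ih})+(1-\theta)\size_{h'}(x^{ih'})=1.
\]
Set $h_i=h$ and $x^i=\theta x^{ih}+(1-\theta)x^{ih'}$. Then $x^i\in Q_i(\emptyset)$, and the vectors $x^i$ together satisfy the item constraints. Moreover, $x(L_i)\le1\le\size_h(x^i)$. Hence there is a $\zeta\in[0,1]$ such that the size equation holds with $s_e=\zeta\min\{R,c_e/h\}$ on $E_i$ and $s_e=1$ on $L_i$. This gives (i) and (ii).

In the average $\theta f_h(x^{ih})+(1-\theta)f_{h'}(x^{ih'})$, the terms with $\omega$ cancel. Therefore
\[
\beta_i\le\log h'+\delta+\sum_{e\in L_i}\big(\log(c_e/h)+\mu\big)x_e\le\log h_i+\delta+2\eps+\sum_{e\in L_i}\gamma_ex_e.
\]
Summing with weights $w_i$ gives (iii).
\end{proof}

\section{Phase II: Finding a ready agent}\label{sec:ready}

This section proves Lemma~\ref{lem:ready}. Let $x$ be a vertex of \eqref{lp:round}. We may assume that $x_e<\rho_i$ for all active $i$ and all $e\in E_i\setminus F_i$, since otherwise we are done. Let $W=\{e:0<x_e<1\}$ be the set of fractional elements.

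\subsection{The tight constraints of an active agent}

Fix an active agent $i$ and let $U=\supp(x^i)\cap(E_i\setminus F_i)$, so that $U\subseteq W$. Call $A\subseteq U$ \emph{tight} if $x(A)=\rho_ir_i(A\mid F_i)$. The tight sets are the minimizers of a submodular function. Take a maximal chain $\emptyset=A_0\subsetneq\dots\subsetneq A_k$ of tight sets, and define
\[
C_t=A_t\setminus A_{t-1},\qquad d_t=r_i(C_t\mid F_i\cup A_{t-1}),\qquad P=\supp(x^i)\setminus A_k.
\]
Then $x(C_t)=\rho_id_t$. Since $0<x_e<\rho_i$ on $U$, we have $1\le d_t\le|C_t|-1$. Subtracting the equation of $A_t$ from the constraint of $A_t\cup D$ gives
\begin{equation}\label{eq:minor}
x(D)\le\rho_i\,r_i(D\mid F_i\cup A_t)\qquad\text{for all }D\subseteq U\setminus A_t.
\end{equation}

If $A$ is tight, then so are $A\cup A_k$ and $(A\cap A_t)\cup A_{t-1}$. By maximality of the chain, $A$ is a union of some of the $C_t$. Its rank $r_i(A\mid F_i)=x(A)/\rho_i$ is then the sum of the corresponding $d_t$. So the coefficient vector of its constraint is a sum of the \emph{block vectors}
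\[
\chi_{C_t}+\sigma d_t\,\chi_{L_i}\qquad(t=1,\dots,k).
\]
If a constraint of $Q_i(F_i)$ holds with equality for a set $A\not\subseteq U$, then $A\cap U$ is tight and has the same rank. The two coefficient vectors then agree on $W$.

Write $k_i=k$, and define the \emph{surplus} of the agent as
\begin{equation}\label{eq:surplus}
\kappa_i=\sum_{e\in\Omega_i\cap W}(1-x_e)-k_i
=\sum_{e\in P}(1-x_e)+\sum_{t=1}^k\Big((|C_t|-1-d_t)+(1-\rho_i)d_t\Big).
\end{equation}
All terms on the right are nonnegative.

\begin{lemma}\label{lem:surplus}
If $\kappa_i\le1$ and $d_t=|C_t|-1$ for all $t$, then agent $i$ is ready with the partition $P,C_1,\dots,C_k$.
\end{lemma}
\begin{proof}
Properties (a) and (c) are immediate. For $e\in C_t$, inequality \eqref{eq:minor} gives
\[
r_i(C_t-e\mid F_i\cup A_{t-1})\ge x(C_t-e)/\rho_i>d_t-1=|C_t|-2.
\]
Hence $C_t-e$ is independent after contracting $F_i\cup A_{t-1}$.

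Next, $U\setminus A_k$ is independent after contracting $F_i\cup A_k$. Otherwise it contains a circuit $D$ of this contraction. The set $A_k\cup D$ is not tight, so \eqref{eq:minor} is strict for $D$, and $x(D)<\rho_i(|D|-1)\le|D|-1$. Then $\kappa_i\ge\sum_{e\in D}(1-x_e)>1$, a contradiction.

Since $F_i$ is independent, these two facts imply (b).
\end{proof}

\subsection{Counting tokens}

\begin{proof}[Proof of Lemma~\ref{lem:ready}]
The chains can be computed in polynomial time. It therefore suffices to show that some active agent satisfies the hypothesis of Lemma~\ref{lem:surplus}. Suppose that none does. By \eqref{eq:surplus}, every active agent then has $\kappa_i\ge1$. If $\kappa_i=1$, then some $t$ has $|C_t|-1-d_t\ge1$, and this forces
\begin{equation}\label{eq:exception}
\rho_i=1\qquad\text{and}\qquad P\cap W=\emptyset.
\end{equation}
In particular, $x(L_i)=0$ in that case.

For a retired agent, consider the sets of her laminar family that attain one of their bounds. Remove from each such set all its proper subsets of the same kind, and intersect the remainder with $W$. We call the nonempty results \emph{parts}. The parts are disjoint and have integer $x$-value. Their characteristic vectors span the tight constraints of the retired agents, restricted to $W$.

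Let $n_1$ be the number of tight item constraints that meet $W$, and let $n_2$ be the number of parts. As $x$ is a vertex, the tight constraints restricted to $W$ have rank $|W|$. They are spanned by the vectors of these $n_1$ items, the $n_2$ parts, the blocks, and the size equations. Thus
\begin{equation}\label{eq:rank}
|W|\le n_1+n_2+\sum_{i\text{ active}}(k_i+1).
\end{equation}

Give each $e\in W$ one token. It passes a fraction $x_e$ to its item and the remaining $1-x_e$ to its agent. A tight item that meets $W$ has no element of value $1$, so it collects exactly one token. The elements of a part pass a positive integer amount to their agent, hence at least one token. An active agent collects $k_i+\kappa_i$ tokens. Therefore
\begin{equation}\label{eq:tokens}
|W|\ge n_1+n_2+\sum_{i\text{ active}}(k_i+\kappa_i).
\end{equation}

Since $\kappa_i\ge1$, equality holds in \eqref{eq:rank} and \eqref{eq:tokens}, and $\kappa_i=1$ for all active agents. Equality in \eqref{eq:rank} means that the spanning vectors are linearly independent on $W$. Equality in \eqref{eq:tokens} means that every element of $W$ has a tight item, and that every fractional element of a retired agent lies in a part. By \eqref{eq:exception}, every fractional element of an active agent lies in a block, and the block vectors restricted to $W$ are just $\chi_{C_t}$.

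So, on $W$, the item vectors sum to $\chi_W$, and the part and block vectors also sum to $\chi_W$. The set $W$ is nonempty, because some agent is active and has $\kappa_i=1$. This contradicts linear independence.
\end{proof}

\section{Phase III: Retiring a ready agent}\label{sec:cert}

We now prove Lemma~\ref{lem:cert}. We omit the index $i$ and scale the costs so that $h=1$. Then every regular element has cost at least its size. Let $q=x(L)$. Besides the constraints described below, the polytope $\Pol$ always requires $0\le y\le1$, and $y_e=0$ outside $\supp(x)$.

\subsection{Agents with a solo}

Suppose $q>0$, and let $\eta=\sum_{e\in P}(1-x_e)$. The set $P$ contains all solos in the support, and there is at least one. Hence $\eta\ge1-q$. Property (c) now gives
\[
\sigma q\sum_t(|C_t|-1)\le1-\eta\le q.
\]
As $\sigma>1/2$, there is at most one block, and it has two elements.

If there is a block, call it $\{a,b\}$, with $s_a\ge s_b$. By (a) and (c),
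\begin{equation}\label{eq:pair}
x_a+x_b=1-\sigma q\ge\eta.
\end{equation}
Set $s'_a=s_a-s_b$ and $s'_e=s_e$ for $e\in P$, and list $P+a$ in non-increasing order of $s'$. Let $\Pol$ be defined by the prefix constraints of this list and by $y(P+a+b)\ge|P|$. This is a laminar polytope, and it contains $x$ by \eqref{eq:pair}. If there is no block, we use only the prefix constraints on $P$ and read $s_b$ as $0$.

Define the affine function
\[
Z(y)=s_b+\sum_{e\text{ in the list}}s'_ey_e,
\]
and let $\alpha$ be $s_b$ plus the floor of the list, with $\Lambda=1$. The size equation and $x_a+x_b\le1$ give $Z(x)\ge1$. It follows that $\alpha>0$: otherwise $s_b=0$ and $M(\tau)<1$ on $[0,1]$, so that $Z(x)=\int_0^1M<1$. We set
\[
\ell(y)=\sum_{e\in L}\gamma_ey_e-\Gamma+\frac{\Gamma-\mu}{\alpha}\,\big(Z(y)-1\big).
\]
Property (i) follows from $Z(x)\ge1$. To prove (ii), let $\chi_S\in\Pol$. By Lemma~\ref{lem:prefix}, $Z(\chi_S)\in[\alpha,\alpha+1]$. The solos form a prefix of the list with $x$-value $q\le1$, so $S$ contains at most one solo.

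If $S$ contains a solo $e$, then
\[
\ell(\chi_S)\le\gamma_e-\Gamma+(\Gamma-\mu)\le\log c_e\le\log\val(S).
\]

Suppose $S$ contains no solo. Then $|S\cap P|\le|P|-1$, so if there is a block, $S$ contains $a$ or $b$. By (b), the set $S\cap P$ together with one of $a,b$ is independent. Choosing $a$ whenever $a\in S$, we obtain $\val(S)\ge Z(\chi_S)$. This also holds if there is no block. It remains to show that
\[
\log z\ge-\Gamma+(\Gamma-\mu)(z-1)/\alpha\qquad\text{for }z\in[\alpha,\alpha+1].
\]
By concavity it suffices to check the endpoints. At $z=\alpha+1$ the inequality reads $\log(1+\alpha)\ge-\mu$. At $z=\alpha$ it reads $\log\alpha+0.337/\alpha+\mu\ge0$, as $\Gamma-\mu=0.337$. The left side is smallest at $\alpha=0.337$, where it equals $\log0.337+1.088>0.0003$.

\subsection{Agents without a solo}

Suppose $q=0$. All sizes in the support are now at most $R=0.9$, and $x(C)=|C|-1$ for every block $C$. We use the concave function
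\[
\psi(z)=\min\Big\{\frac{26}{21}z,\ \frac{13}{63}z+\frac57\Big\}\qquad(0\le z\le0.9).
\]
Its graph joins the points $(0,0)$, $(\frac9{13},\frac67)$ and $(0.9,0.9)$. In particular, $\psi(z)\ge z$. The following bound is proved in Section~\ref{sec:bound}.

\begin{lemma}\label{lem:numeric}
Let $\alpha,B\ge0$ satisfy $\frac{13}9\alpha+3B+0.9\ge1$. There is a $\lambda\ge0$ such that for all $K\in[B,3B]$ and $X\in[0,0.9]$,
\begin{equation}\label{eq:numeric}
\log(\alpha+K+X)\ge-\Gamma+\lambda\Big(\frac{13}9\alpha+K+\psi(X)-1\Big).
\end{equation}
\end{lemma}

\paragraph{The polytope}
In each block $C$, pick distinct elements $a=a(C)$ and $b=b(C)$ of largest and smallest size. Call the block \emph{balanced} if $s_a\le3s_b$, and \emph{skewed} otherwise. In a skewed block, set
\[
s'_b=\frac9{13}s_b,\qquad s'_a=s_a-\frac9{13}s_b.
\]
Let $s'_e=s_e$ for all other elements. List the elements of $P$ and of the skewed blocks in non-increasing order of $s'$, and let $\alpha$ be the floor of this list, with $\Lambda=0.9$. Define $\Pol$ by the prefix constraints of the list and by $y(C)=|C|-1$ for each balanced block. This is a laminar polytope containing $x$.

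\paragraph{The value of an integer point}
Let $K(y)$ be the sum of $s_ey_e$ over the elements of the balanced blocks, and let $B$ be the sum of $s(C-a(C))$ over these blocks. Consider $\chi_S\in\Pol$. The set $S$ omits exactly one element of each balanced block $C$. Its size within $C$ is therefore at least $s(C-a)$, and at most $s(C-a)+s_a-s_b\le3s(C-a)$. Hence $K(\chi_S)\in[B,3B]$.

By Lemma~\ref{lem:prefix}, the listed elements of $S$ have total $s'$-size $\alpha+X$ for some $X\in[0,0.9]$. Discard $b(C)$ from every skewed block $C$ contained in $S$. The remaining set is independent by (b). Since $s(C-b)=s'(C)$ for a skewed block, and $s'\le s$, we get
\begin{equation}\label{eq:value}
\val(S)\ge\alpha+K(\chi_S)+X.
\end{equation}

\paragraph{The affine function}
Define
\[
\Phi(y)=K(y)+\sum_{e\text{ in the list}}\psi(s'_e)\,y_e+\frac{13}{63}\alpha.
\]
Since $\frac{26}{21}+\frac{13}{63}=\frac{13}9$, Lemma~\ref{lem:prefix} gives
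\begin{equation}\label{eq:phi}
\Phi(\chi_S)\le\frac{13}9\alpha+K(\chi_S)+\psi(X).
\end{equation}

We claim that $\Phi(x)\ge1$. In a skewed block, $\psi(s'_b)=s_b-s_b/7$. Also $\psi(s'_a)\ge s_a-s_b/7$, because
\[
\frac{26}{21}s'_a=s_a+\frac5{21}s_a-\frac67s_b\ge s_a-\frac{s_b}7,\qquad
\frac{13}{63}s'_a+\frac57=\frac{13}{63}s_a+\frac57-\frac{s_b}7\ge s_a-\frac{s_b}7.
\]
The first inequality uses $s_a\ge3s_b$, and the second uses $s_a\le0.9$. Every other listed element has $\psi(s'_e)\ge s_e$. As $x_a+x_b\le x(C)=|C|-1$, the size equation yields
\[
\Phi(x)\ge1-\sum_{C\text{ skewed}}(|C|-1)\frac{s_{b(C)}}7+\frac{13}{63}\alpha.
\]
For $\tau<s'_{b(C)}$, all elements of a skewed block $C$ have $s'_e>\tau$, so $C$ contributes the integer $|C|-1$ to $M(\tau)$. Therefore $\alpha\ge\sum_{C\text{ skewed}}(|C|-1)\frac9{13}s_{b(C)}$. Since $\frac{13}{63}\cdot\frac9{13}=\frac17$, the claim follows.

The polytope $\Pol$ is integral and contains $x$, so some integer point has $\Phi\ge1$. By \eqref{eq:phi}, Lemma~\ref{lem:numeric} applies to $\alpha$ and $B$.

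To obtain a rational multiplier, consider \eqref{eq:numeric} at the points with $K\in\{B,3B\}$ and $X\in\{0,\frac9{13},0.9\}$. Replace $\log$ by $\lg$ and $\Gamma$ by $\Gamma+\eps$. The six resulting linear inequalities in $\lambda\ge0$ are feasible, and we take the smallest solution. The logarithm is concave, and $\psi$ is affine between the chosen values of $X$. So \eqref{eq:numeric} holds on the whole range for this $\lambda$, with $\Gamma+\eps$ in place of $\Gamma$. We set
\[
\ell(y)=-\Gamma-\eps+\lambda\big(\Phi(y)-1\big).
\]
Property (i) follows from $\Phi(x)\ge1$, and (ii) follows from \eqref{eq:value} and \eqref{eq:phi}.

In both cases, the coefficients of $\ell$ are computed from the fixed sizes and bonuses and from integers of magnitude at most $|\Omega_i|$. Their encoding length is thus polynomial, independently of $x$. This completes the proof of Lemma~\ref{lem:cert}.\qed

\section{The logarithmic bound}\label{sec:bound}

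We first treat the two cases in which only one of $\alpha$ and $B$ is positive.

\begin{lemma}\label{lem:pure}
Let $(p,k)$ be $(\frac{13}9,1)$ or $(1,3)$, and let $m>0$. Let $Y\in[m,km]$ and $X\in[0,0.9]$ be random variables with any joint distribution. If $\Ex[pY+\psi(X)]\ge1$, then $\Ex\log(X+Y)\ge-\Gamma$.
\end{lemma}
\begin{proof}
We may assume $m<\eu^{-\Gamma}<0.654$, since otherwise the claim is trivial. Then $pm<1$. Set $\lambda=-(\log m+\Gamma)/(1-pm)>0$. It suffices to prove the pointwise inequality
\begin{equation}\label{eq:pointwise}
\log(X+Y)+\Gamma\ge\lambda\big(pY+\psi(X)-1\big).
\end{equation}
By concavity, we need only check $Y\in\{m,km\}$ and $X\in\{0,\frac9{13},0.9\}$. At $(X,Y)=(0,m)$ we have equality.

\medskip\noindent\emph{The points $(z,km)$ with $z\in\{\frac9{13},0.9\}$.}
After multiplication by $1-pm$, inequality \eqref{eq:pointwise} becomes $g(m)\ge0$, where
\[
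g(m)=\big(pkm+\psi(z)-1\big)(\log m+\Gamma)+(1-pm)\big(\log(km+z)+\Gamma\big).
\]
The derivatives are
\begin{align*}
g'(m)&=pk(\log m+\Gamma)+\frac{pkm+\psi(z)-1}m-p\big(\log(km+z)+\Gamma\big)+\frac{k(1-pm)}{km+z},\\
g''(m)&=\frac{pk}m+\frac{1-\psi(z)}{m^2}-\frac{k(pkm+2pz+k)}{(km+z)^2}.
\end{align*}
Thus $g''(m)\ge0$ whenever $p(km+z)^2\ge m(pkm+2pz+k)$. For $(p,k)=(\frac{13}9,1)$, this condition is $pz^2\ge m$, which holds as $pz^2\ge\frac9{13}>0.654$. For $(p,k)=(1,3)$, it is $6m^2+(4z-3)m+z^2\ge0$, which holds as $4z-3\ge-\frac3{13}$ and $z^2>\frac3{13}$.

So $g$ is convex on $(0,0.654]$, and $g(m)\ge g(m_0)-0.654\,|g'(m_0)|$ for any $m_0$ in this interval. Direct evaluation gives the following bounds.
\[
\begin{array}{cc|c|c|c}
(p,k)&z&m_0&g(m_0)\text{ at least}&|g'(m_0)|\text{ at most}\\ \hline
(13/9,\,1)&9/13&0.385&0.0028&0.001\\
(13/9,\,1)&0.9&0.5&0.044&0.045\\
(1,\,3)&9/13&0.21&0.0032&0.001\\
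(1,\,3)&0.9&0.23&0.067&0.005
\end{array}
\]
In each row we conclude that $g>0$. This settles $(p,k)=(\frac{13}9,1)$. For $(p,k)=(1,3)$, three points remain.

\medskip\noindent\emph{The points $(z,m)$ with $z\in\{\frac9{13},0.9\}$.}
The left side of \eqref{eq:pointwise} is positive, because $z>\eu^{-\Gamma}$. So we may assume $m+\psi(z)>1$. Replacing $p=1$ by $p=\frac{13}9$ then increases both factors on the right side, and gives an inequality that we have just proved.

\medskip\noindent\emph{The point $(0,3m)$.}
Here \eqref{eq:pointwise} is equivalent to $2m\lambda\le\log3$. We have
\[
-\log m-\Gamma\le\frac1{2m}-1+\log2-\Gamma\le\frac{1-m}{2m},
\]
so $2m\lambda\le1<\log3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numeric}]
The hypothesis implies $\alpha+B>0$. Consider any random pair $(K,X)$ in $[B,3B]\times[0,0.9]$ with
\begin{equation}\label{eq:mean}
\Ex\Big[\frac{13}9\alpha+K+\psi(X)\Big]\ge1.
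\end{equation}
We show that $\Ex\log(\alpha+K+X)\ge-\Gamma$. If $\alpha=0$ or $B=0$, this is Lemma~\ref{lem:pure}. Otherwise, let
\[
D=\frac{13}9\alpha+\Ex K,\qquad\theta=\frac{13\alpha}{9D}\in(0,1),\qquad Y_1=\frac\alpha\theta,\qquad Y_2=\frac K{1-\theta}.
\]
Then $\frac{13}9Y_1=\Ex Y_2=D\ge1-\Ex\psi(X)$. So Lemma~\ref{lem:pure} applies to $(X,Y_1)$ with $(p,k)=(\frac{13}9,1)$, and to $(X,Y_2)$ with $(p,k)=(1,3)$ and $m=B/(1-\theta)$. Since
\[
\alpha+K+X=\theta(X+Y_1)+(1-\theta)(X+Y_2),
\]
concavity of the logarithm gives $\Ex\log(\alpha+K+X)\ge-\Gamma$.

Now minimize $\Ex\log(\alpha+K+X)$ subject to \eqref{eq:mean}, over distributions on the points with $K\in\{B,3B\}$ and $X\in\{0,\frac9{13},0.9\}$. This is a linear program. It is feasible by the hypothesis, and its value is at least $-\Gamma$. An optimal dual multiplier $\lambda\ge0$ for \eqref{eq:mean} therefore satisfies \eqref{eq:numeric} at these points. By concavity, \eqref{eq:numeric} holds on the whole range.
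\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have shown that Nash social welfare under Rado valuations can be approximated within $1.55$ for arbitrary weights. The main open question is whether $\eu^{1/\eu}+\eps$ is achievable, which would determine the integrality gap of the configuration LP. Our analysis loses against this bound in two places. An agent who receives a solo is credited with that element only, and the bonus term $\mu$ pays for the rest of the bundle. An agent without a solo may retain many tight circuits, and $\Gamma$ pays for their variation. Lowering the cap $R$ reduces the second loss but increases the first.

It is also open whether the threshold $\eu/(\eu-1)$ can be beaten for all gross substitutes valuations. Our proof uses the Rado representation both to truncate edge costs and to change the sizes within a circuit.

\end{document}
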